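\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{IntroTheorem}{Theorem}
\renewcommand{\theIntroTheorem}{\Alph{IntroTheorem}}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcounter{paranum}[section]
\renewcommand{\theparanum}{\thesection.\arabic{paranum}}
\newcommand{\mypar}{\medskip\noindent\refstepcounter{paranum}\textbf{\theparanum.}\ }

\newcommand{\F}{\mathbf{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bg}{\mathbf{g}}
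\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ol}{\overline}

\begin{document}

\title[A short construction of the quasi-polynomial representations]{A Short Construction of the Quasi-Polynomial Representations of Double Affine Hecke Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{33D80; 20C08}

\begin{abstract}
Sahi, Stokman and Venkateswaran let the double affine Hecke algebra act on quasi-polynomials by truncated Demazure--Lusztig operators, and Stokman extended this action to the five-parameter algebra of type ${\rm C}^\vee{\rm C}_r$. We prove Stokman's theorem, for all root systems and all parameters, by checking the defining relations. The vectors on which a braid relation holds form a subspace that is stable under the relevant generators. It is therefore enough to test the relation on quasi-monomials with exponent in a rank two alcove, where each side consists of a single term. The proof uses neither the Poincar\'e--Birkhoff--Witt theorem nor the polynomial representation. We also give a short derivation of the quasi-polynomial analogs of the nonsymmetric Macdonald--Koornwinder polynomials.
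\end{abstract}

\maketitle

\section{Introduction}

\mypar
The theory of nonsymmetric Macdonald polynomials rests on Cherednik's action of the double affine Hecke algebra $\HH$ on Laurent polynomials~\cite{Ch,Ma}. For root systems of type ${\rm C}_r$ the algebra admits five Hecke parameters, and the corresponding action, due to Noumi~\cite{No} and Sahi~\cite{Sa}, leads to the nonsymmetric Koornwinder polynomials.

Sahi, Stokman and Venkateswaran~\cite{SSV1,SSV2} found that $\HH$ also acts on \emph{quasi-polynomials}, that is, on linear combinations of monomials with real exponents, once floor functions are inserted in the Demazure--Lusztig operators. Stokman~\cite[Theorem~3.13]{St} extended these representations to arbitrary multiplicity functions, which includes the five-parameter case. The purpose of this paper is to give a short and self-contained proof of that theorem.

The difficulty lies in the braid relations. For the related Weyl group action of Chinta and Gunnells~\cite{CG}, and for the metaplectic Demazure--Lusztig operators built from it~\cite{CGP}, they were first obtained by rank two calculations, in part by computer; see the account in~\cite[Section~1.1]{SSV1}. An argument using $p$-adic Whittaker functions appears in~\cite[Appendix~B]{PP}. Koncki and Weber~\cite{KW} obtain braid relations for similar operators, attached to finite Weyl groups, from geometry or by manipulating rational functions.

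The proofs in~\cite{SSV1,SSV2,St} avoid such calculations by realising the quasi-polynomials as a quotient of a known module. In~\cite{St} a surjection from $\HH$ onto the quasi-polynomials is defined on the Poincar\'e--Birkhoff--Witt (PBW) basis $\{x^\lambda T_wY^\mu\}$. It involves a normalising constant for each $w$ and a base point in a torus, and these are adjusted until the kernel is a left ideal. This is done first for $T_1,\dots,T_r$ and then, by a longer computation, for $T_0$. Both steps treat the long roots of type ${\rm C}_r$ separately.

We work with the operators themselves. Let $\Delta$ be the difference of the two sides of the braid relation between $T_i$ and $T_j$. There are two observations.
\begin{enumerate}
\item The quadratic relations and the cross relations alone force $\ker\Delta$ to be stable under $T_i$, $T_j$ and the monomials $x^{\pm\alpha_i^\vee}$, $x^{\pm\alpha_j^\vee}$ (Lemma~\ref{kernel}).
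\item Under these operators all quasi-polynomials are generated by the $x^y$ with $y$ in a closed alcove of the rank two root system. Such an $x^y$ is sent by each side of the braid relation to one and the same multiple of a quasi-monomial (Lemma~\ref{alcove}).
\end{enumerate}
Hence $\Delta=0$. The quadratic relations follow from the same scheme in rank one. The generator $T_0$ and the long roots of type ${\rm C}_r$ need no separate treatment. The argument involves no basis of $\HH$, no elements $Y^\mu$, and no constants to be adjusted. It assumes only textbook facts on affine Weyl groups, so it also reproves the existence of the polynomial representation.

Two of the ingredients have antecedents. For the finite Weyl group, the one-term formula in~(2) is~\cite[Corollary~3.5]{St}, and it is the starting point of the construction in~\cite{SSV2}. The polytope swept out by the alcoves around the origin already plays a role in~\cite{SSV1}. The auxiliary operator $X\Theta$ in the proof of~(1) is the inverse of the familiar element that converts the Bernstein presentation of an affine Hecke algebra into the Coxeter presentation~\cite{Lu,Ma,Sa}. The step that we have not found in the literature is the use of~(1) to reduce the braid relations to the alcove.

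The rest of the introduction spells out the results in type ${\rm C}_r$. Section~\ref{prel} fixes notation for general root systems, and Section~\ref{qp} proves the main theorem. Section~\ref{eig}, which is not needed for the main theorem, deduces the existence of the quasi-polynomial Macdonald--Koornwinder eigenfunctions. We do not discuss the description of the representations as induced modules, for which see~\cite[Section~5]{St}.

\mypar
Let $\F$ be a field, and let $\F[\R^r]$ be the group algebra with basis $x^y=x_1^{y_1}\cdots x_r^{y_r}$, $y\in\R^r$. For $i<r$ let $s_i$ interchange $y_i$ and $y_{i+1}$, and let $s_r$ change the sign of $y_r$. For $\xi\in\R$ we write $\lfloor\xi\rfloor_e$ and $\lfloor\xi\rfloor_o$ for the largest even and the largest odd integer not exceeding $\xi$. Given $k,u\in\F^\times$, let $\kappa_{k,u}(\xi)$ be $k$ on even integers, $u$ on odd integers and $1$ elsewhere, and define the Laurent polynomial
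\[
S_{k,u}(\xi;z):=(k-k^{-1})\frac{1-z^{-\lfloor\xi\rfloor_e}}{1-z^2}+(u-u^{-1})\frac{z-z^{-\lfloor\xi\rfloor_o}}{1-z^2}.
\]

\begin{IntroTheorem}[\cite{St}]\label{A}
Let $k_1=\dots=k_{r-1}=k$, $k_r$ and $u_r$ lie in $\F^\times$. The operators
\begin{align*}
\cT_i(x^y)&:=\kappa_{k,k}(y_i-y_{i+1})\,x^{s_iy}+S_{k,k}(y_i-y_{i+1};x_i/x_{i+1})\,x^y\qquad(1\le i<r),\\
\cT_r(x^y)&:=\kappa_{k_r,u_r}(2y_r)\,x^{s_ry}+S_{k_r,u_r}(2y_r;x_r)\,x^y
\end{align*}
on $\F[\R^r]$ obey the braid relations of type ${\rm C}_r$, and $(\cT_i-k_i)(\cT_i+k_i^{-1})=0$ for $1\le i\le r$.
\end{IntroTheorem}

This is the type ${\rm C}_r$ case of Corollary~\ref{finite}.

\mypar
Fix $q^{1/2}\in\F^\times$. The affine Weyl group $W$ acts on $\R^r$ by signed permutations and translations by $\lambda\in\Z^r$. It acts on $\bT=(\F^\times)^r$ by permutations, inversions and the dilations $t_i\mapsto q^{\lambda_i}t_i$. A $W$-orbit $\cO\subset\R^r$ contains one point $c$ with $\frac12\ge c_1\ge\dots\ge c_r\ge0$. Let $\bT_\cO$ consist of the $t\in\bT$ such that $t_1=q^{1/2}$ if $c_1=\frac12$, $t_i=t_{i+1}$ if $c_i=c_{i+1}$, and $t_r=1$ if $c_r=0$. For $t\in\bT_\cO$, $k_0,u_0\in\F^\times$ and $y=gc$ with $g\in W$, put
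\[
\cT_0(x^y):=\kappa_{k_0,u_0}(2y_1)\,(gt)_1\,x^{(-y_1,y_2,\dots,y_r)}+S_{k_0,u_0}\bigl(-2y_1;q^{1/2}x_1^{-1}\bigr)\,x^y .
\]

\begin{IntroTheorem}[\cite{St}]\label{B}
On the span $\F[\cO]$ of the $x^y$, $y\in\cO$, the operators $\cT_0,\dots,\cT_r$ obey the braid relations of affine type ${\rm C}_r$, and $(\cT_j-k_j)(\cT_j+k_j^{-1})=0$ for $0\le j\le r$. Together with multiplication by $x_1^{\pm1},\dots,x_r^{\pm1}$ they define a representation of the double affine Hecke algebra of type ${\rm C}^\vee{\rm C}_r$.
\end{IntroTheorem}

This is the type ${\rm C}_r$ case of the main result, Theorem~\ref{main}.

\mypar
The algebra $\HH$ contains commuting elements $Y^\mu$, $\mu\in\Z^r$, and the Bruhat order of $W$ induces a partial order on $\cO$.

\begin{IntroTheorem}[\cite{St}]\label{C}
For generic parameters and each $y\in\cO$, the $Y^\mu$ have exactly one joint eigenfunction in $x^y+\bigoplus_{y'<y}\F x^{y'}$.
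\end{IntroTheorem}

Theorem~\ref{eigen} gives the precise condition on the parameters, and the eigenvalues, for all root systems.

\section{Preliminaries}\label{prel}

The conventions are those of~\cite{St}, except that the field $\F$ may have any characteristic.

\subsection{Reduced affine root systems}

Let $E$ be a Euclidean space of dimension $r$. Let $\Phi_0\subset E^*$ be an irreducible reduced root system with simple roots $\alpha_1,\dots,\alpha_r$, positive roots $\Phi_0^+$, highest root $\varphi$ and Weyl group $W_0$. The co-roots $\alpha^\vee\in E$, given by $\langle y,\alpha^\vee\rangle=2\alpha(y)/\|\alpha\|^2$, span the lattice $Q^\vee$.

An affine root $a=(\alpha,n)\in\Phi:=\Phi_0\times\Z$ is the function $y\mapsto\alpha(y)+n$ on $E$. Its gradient is $\ol a:=\alpha$, and we identify $\alpha$ with $(\alpha,0)$. Let $\tau(\lambda)$ be translation by $\lambda$. The reflections
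\[
s_a=s_{\ol a}\,\tau\bigl(a(0)\ol a^\vee\bigr)\colon\quad y\mapsto y-a(y)\ol a^\vee
\]
generate $W=W_0\ltimes\tau(Q^\vee)$. We write $\ol g\in W_0$ for the linear part of $g\in W$. The group $W$ acts on $\Phi$ by $w(\alpha,n)=(w\alpha,n)$ and $\tau(\lambda)(\alpha,n)=(\alpha,n-\alpha(\lambda))$.

With $\alpha_0:=(-\varphi,1)$, the reflections $s_j:=s_{\alpha_j}$, $0\le j\le r$, are Coxeter generators of $W$, and $\le_B$ denotes the Bruhat order. The set $\Phi^+$ of positive affine roots consists of $\Phi_0^+$ and all $(\alpha,n)$ with $n\ge1$, and $\Phi^-:=-\Phi^+$. The closed fundamental alcove is $\ol{C_+}:=\{y\mid\alpha_j(y)\ge0\text{ for all }j\}$. We use the following standard facts~\cite{Bo,Ma}.

\begin{enumerate}
\item[(R1)] If $g=s_{j_1}\cdots s_{j_\ell}$ is reduced, the roots $b_p:=s_{j_\ell}\cdots s_{j_{p+1}}\alpha_{j_p}$, $1\le p\le\ell$, list the set $\Pi(g):=\Phi^+\cap g^{-1}\Phi^-$ without repetition.
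\item[(R2)] For $I\subsetneq\{0,\dots,r\}$ let $W_I:=\langle s_j\mid j\in I\rangle$ and $\Phi_I:=W_I\{\alpha_j\mid j\in I\}$. Taking gradients identifies $\Phi_I$ with a finite root system. Its simple roots are the $\ol\alpha_j$, $j\in I$, its positive roots come from $\Phi_I^+:=\Phi_I\cap\Phi^+$, and its Weyl group is $\{\ol w\mid w\in W_I\}$.
\item[(R3)] A $W$-orbit $\cO\subset E$ meets $\ol{C_+}$ in a single point $c$. If $J:=\{j\mid\alpha_j(c)=0\}$, then the stabiliser of $c$ is $W_J$, and the affine roots vanishing at $c$ are those in $\Phi_J$.
\end{enumerate}

\subsection{Multiplicity functions}

Since $\ol a(\ol a^\vee)=2$, the group $\ol a(Q^\vee)$ is $\Z$ or $2\Z$. A \emph{multiplicity function} is a pair of $W$-invariant maps $a\mapsto k_a$ and $a\mapsto u_a$ from $\Phi$ to $\F^\times$ such that $k_a=u_a$ whenever $\ol a(Q^\vee)=\Z$. In~\cite{St} these values are written $\mathbf{k}_a$ and $\mathbf{k}_{a/2}$. For $\xi\in\R$ put
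\[
\kappa_a(\xi):=\begin{cases}k_a&\text{if }\xi\in2\Z,\\ u_a&\text{if }\xi\in1+2\Z,\\ 1&\text{if }\xi\notin\Z,\end{cases}
\qquad\qquad
\varepsilon_a(\xi):=\begin{cases}\kappa_a(\xi)&\text{if }\xi\le0,\\ \kappa_a(\xi)^{-1}&\text{if }\xi>0,\end{cases}
\]
and
\[
d_a(\xi):=\kappa_a(\xi)-\kappa_a(\xi)^{-1},\qquad A_a:=k_a-k_a^{-1},\qquad B_a:=u_a-u_a^{-1}.
\]
The function $\kappa_a$ is even, and the condition on $k_a$ and $u_a$ gives
\begin{equation}\label{periodic}
\kappa_a\bigl(\xi+\ol a(\mu)\bigr)=\kappa_a(\xi)\qquad\text{for }\mu\in Q^\vee.
\end{equation}
Throughout, a subscript $j\in\{0,\dots,r\}$ abbreviates the subscript $\alpha_j$.

\subsection{The double affine Hecke algebra}

Fix $q_\varphi\in\F^\times$, and write $q^m:=q_\varphi^{m\|\varphi\|^2/2}$ for $m\in\frac{2}{\|\varphi\|^2}\Z$. This covers $m=\langle\lambda,\mu\rangle$ for $\lambda,\mu\in Q^\vee$. With $q_\alpha:=q^{2/\|\alpha\|^2}$ we have $q^{\langle\lambda,\alpha^\vee\rangle}=q_\alpha^{\alpha(\lambda)}$.

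The group algebra $\F[Q^\vee]$, with basis $x^\mu$, is the algebra of functions on the torus $\bT:=\operatorname{Hom}(Q^\vee,\F^\times)$, where $x^\mu(t)=t^\mu$. The group $W$ acts on both by
\[
w(x^\mu)=x^{w\mu},\quad \tau(\lambda)(x^\mu)=q^{-\langle\lambda,\mu\rangle}x^\mu,\qquad
(wt)^\mu=t^{w^{-1}\mu},\quad(\tau(\lambda)t)^\mu=q^{\langle\lambda,\mu\rangle}t^\mu,
\]
so that $(gp)(gt)=p(t)$. For $a\in\Phi$ let $z_a:=q_{\ol a}^{a(0)}x^{\ol a^\vee}$, which is the element $x^{a^\vee}$ of~\cite{St}. The formulas above give
\begin{equation}\label{za}
g(z_a)=z_{ga},\qquad s_a(x^\mu)=z_a^{-\ol a(\mu)}x^\mu .
\end{equation}

\begin{Definition}[\cite{Ch,Sa}]\label{daha}
The double affine Hecke algebra $\HH$ is generated by $\F[Q^\vee]$ and $T_0,\dots,T_r$, subject to the braid relations of $W$ for the $T_j$, the quadratic relations $T_j(T_j-A_j)=1$, and the cross relations
\begin{equation}\label{cross}
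T_jx^\mu-s_j(x^\mu)T_j=\frac{A_j+B_jz_j}{1-z_j^2}\bigl(x^\mu-s_j(x^\mu)\bigr)\qquad(0\le j\le r,\ \mu\in Q^\vee).
\end{equation}
\end{Definition}

The quadratic relation is another way of writing $(T_j-k_j)(T_j+k_j^{-1})=0$.

\subsection{Quasi-polynomials}

The algebra of quasi-polynomials is the group algebra $\F[E]=\bigoplus_{y\in E}\F x^y$. It is an integral domain. From now on we fix a $W$-orbit $\cO\subset E$, with $c$ and $J$ as in (R3), and a point
\[
t\in\bT_\cO:=\{t\in\bT\mid z_j(t)=1\text{ for all }j\in J\}.
\]
The span $\F[\cO]$ of the $x^y$, $y\in\cO$, is an $\F[Q^\vee]$-module, and we regard elements of $\F[Q^\vee]$ as multiplication operators on it.

By~\eqref{za}, $s_jt=t$ for $j\in J$. So $t_y:=gt$ depends only on $y=gc\in\cO$, and $t_{gy}=gt_y$ for all $g\in W$. The action in the next lemma is that of~\cite[Lemma~4.2]{SSV2}.

\begin{Lemma}\label{action}
The formulas $w_t(x^y):=x^{wy}$ and $\tau(\lambda)_t(x^y):=t_y^{-\lambda}x^y$, for $w\in W_0$ and $\lambda\in Q^\vee$, define an action $g\mapsto g_t$ of $W$ on $\F[\cO]$. It satisfies $g_t(x^y)\in\F^\times x^{\ol gy}$ and $g_tx^\mu=g(x^\mu)g_t$ for $\mu\in Q^\vee$. Moreover, for $a\in\Phi$ and $y\in\cO$,
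\begin{equation}\label{wall}
s_{a,t}(x^y)=z_a^{-n}x^y\qquad\text{if }\ \ol a(y)=n\in\Z.
\end{equation}
\end{Lemma}

\begin{proof}
The equality $t_{wy}=wt_y$ gives $w_t\tau(\lambda)_tw_t^{-1}=\tau(w\lambda)_t$, so we have an action. The equality $t_{y+\mu}=\tau(\mu)t_y$ gives $g_tx^\mu=g(x^\mu)g_t$ for translations $g$, and for $g\in W_0$ this is clear.

Suppose that $\ol a(y)=n\in\Z$. The root $b=(\ol a,-n)$ vanishes at $y$. By (R3) we can write $y=gc$ and $b=g\alpha_j$ with $j\in J$. Then $z_b(t_y)=z_j(t)=1$, that is, $t_y^{\ol a^\vee}=q_{\ol a}^{\,n}$. Hence $s_{a,t}(x^y)=t_y^{-a(0)\ol a^\vee}x^{y-n\ol a^\vee}=z_a^{-n}x^y$.
\end{proof}

\section{Quasi-polynomial representations}\label{qp}

\subsection{Truncated Demazure--Lusztig operators}

\begin{Definition}
For $a\in\Phi$ the operator $\cT_a$ on $\F[\cO]$ is given by
\begin{equation}\label{defT}
\cT_a(x^y):=\kappa_a(\xi)\,s_{a,t}(x^y)+\Biggl(A_a\frac{1-z_a^{-\lfloor\xi\rfloor_e}}{1-z_a^2}+B_a\frac{z_a-z_a^{-\lfloor\xi\rfloor_o}}{1-z_a^2}\Biggr)x^y,\qquad\xi:=\ol a(y).
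\end{equation}
\end{Definition}

The following is~\cite[Theorem~3.13]{St}. Its proof occupies the rest of this section.

\begin{Theorem}\label{main}
For every multiplicity function, every $q_\varphi\in\F^\times$, every $W$-orbit $\cO$ and every $t\in\bT_\cO$, there is a representation $\pi_t^\cO$ of $\HH$ on $\F[\cO]$ in which $T_j$ acts by $\cT_j$ and $x^\mu$ acts by multiplication.
\end{Theorem}

Expanding the two geometric sums in~\eqref{defT} gives
\begin{equation}\label{sum}
\cT_a(x^y)=\kappa_a(\xi)\,s_{a,t}(x^y)+\sum_{\xi<n\le0}d_a(n)z_a^{-n}x^y-\sum_{0<n\le\xi}d_a(n)z_a^{-n}x^y,
\end{equation}
where $n$ runs over the integers. For $0\le\xi<1$ both sums are empty. For $\xi=1$ there is one term, which by~\eqref{wall} equals $-(u_a-u_a^{-1})s_{a,t}(x^y)$. Therefore
\begin{equation}\label{strip}
\cT_a(x^y)=\varepsilon_a(\xi)\,s_{a,t}(x^y)\qquad\text{if }\ 0\le\xi\le1.
\end{equation}

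\begin{Lemma}\label{crosslemma}
The operators $\cT_j$ satisfy the cross relations~\eqref{cross}.
\end{Lemma}

\begin{proof}
We omit the subscript $j$ and put $\phi:=(1-z^2)\cT-(A+Bz)$. If $n=\lfloor\xi\rfloor$, then $\{\lfloor\xi\rfloor_e,\lfloor\xi\rfloor_o\}=\{n,n-1\}$, so
\[
\phi(x^y)=(1-z^2)\kappa(\xi)\,s_t(x^y)-\bigl(d(n)z^{-n}+d(n-1)z^{1-n}\bigr)x^y.
\]
Replacing $y$ by $y+\mu$ adds $\ol\alpha_j(\mu)$ to $\xi$ and to $n$. By~\eqref{periodic}, \eqref{za} and Lemma~\ref{action}, this multiplies the right-hand side by $s(x^\mu)$. Thus $\phi\,x^\mu=s(x^\mu)\,\phi$, which is~\eqref{cross} multiplied by $1-z^2$.
\end{proof}

\subsection{Reduction to an alcove}

For $I\subsetneq\{0,\dots,r\}$ let
\[
D_I:=\{y\in\cO\mid0\le\ol b(y)\le1\text{ for all }b\in\Phi_I^+\}.
\]

\begin{Lemma}\label{alcove}\hfill
\begin{enumerate}
\item If $y\in D_I$ and $w=s_{j_1}\cdots s_{j_\ell}$ is a reduced expression in $W_I$, then
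\[
\cT_{j_1}\cdots\cT_{j_\ell}(x^y)=\Bigl(\prod_{b\in\Pi(w)}\varepsilon_b\bigl(\ol b(y)\bigr)\Bigr)w_t(x^y).
\]
In particular, the left-hand side does not depend on the reduced expression.
\item Let $K\subseteq\F[\cO]$ be a subspace that contains $x^y$ for all $y\in D_I$ and is stable under $\cT_j$ and $z_j^{\pm1}$ for all $j\in I$. Then $K=\F[\cO]$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Apply the operators one at a time. By induction, $\cT_{j_p}$ is applied to a multiple of $v_t(x^y)\in\F^\times x^{\ol vy}$, where $v=s_{j_{p+1}}\cdots s_{j_\ell}$. The root $b_p=v^{-1}\alpha_{j_p}$ lies in $\Phi_I^+$ by (R1), so $\ol\alpha_{j_p}(\ol vy)=\ol b_p(y)\in[0,1]$. By~\eqref{strip}, $\cT_{j_p}$ acts on this vector as $\varepsilon_{b_p}(\ol b_p(y))\,s_{j_p,t}$.

(2) Let $y'\in\cO$, and choose $y''$ of least norm in $y'+\sum_{j\in I}\Z\ol\alpha_j^\vee$. For $b\in\Phi_I$ we have $\|y''\pm\ol b^\vee\|\ge\|y''\|$, which says that $|\ol b(y'')|\le1$. Moving $y''$ into the dominant chamber of the root system in (R2), we get $y''=\ol wy$ with $w\in W_I$ and $y\in D_I$. Now $x^{y''}\in K$ by~(1). Multiplying by powers of the $z_j$ gives $x^{y'}\in K$.
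\end{proof}

\subsection{The quadratic relations}

\begin{Lemma}\label{quadratic}
We have $(\cT_j-A_j)\cT_j=1$ for $0\le j\le r$.
\end{Lemma}

\begin{proof}
We omit the subscript $j$. For $\mu=\pm\ol\alpha_j^\vee$ the cross relation reads
\begin{equation}\label{crossz}
\cT z=z^{-1}(\cT-A)-B,\qquad(\cT-A)z^{-1}=z\cT+B.
\end{equation}
Hence $(\cT-A)\cT z=(z\cT+B)(\cT-A)-B(\cT-A)=z\cT(\cT-A)$. So $(\cT-A)\cT-1$ commutes with $z$ and with $\cT$, and its kernel is stable under $\cT$ and $z^{\pm1}$. By Lemma~\ref{alcove}(2) for $I=\{j\}$, it remains to test the relation on $x^y$ with $0\le\xi=\ol\alpha_j(y)\le1$.

If $\xi=0$, then $\cT(x^y)=kx^y$ by~\eqref{strip} and~\eqref{wall}, and $(k-A)k=1$. If $0<\xi\le1$, put $f:=s_t(x^y)$. Then $\cT(x^y)=\kappa(\xi)^{-1}f$ by~\eqref{strip}. Formula~\eqref{sum}, with $-\xi$ in place of $\xi$, gives $(\cT-A)(f)=\kappa(\xi)x^y$.
\end{proof}

In particular $\cT_j^{-1}=\cT_j-A_j$. We record three cases of the cross relation:
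\begin{align}
\cT_jx^\mu&=x^\mu\cT_j&&\text{if }\ \ol\alpha_j(\mu)=0,\label{c0}\\
\cT_jx^\mu\cT_j&=z_j^{-1}x^\mu&&\text{if }\ \ol\alpha_j(\mu)=1,\label{c1}\\
\cT_jz_j\cT_j&=z_j^{-1}-B_j\cT_j.\label{c2}
\end{align}
For~\eqref{c1}, note that $\ol\alpha_j(\mu)=1$ forces $A_j=B_j$, so that the right-hand side of~\eqref{cross} is $-A_jz_j^{-1}x^\mu$. Formula~\eqref{c2} is the first identity in~\eqref{crossz}.

\subsection{The braid relations}

Let $i\ne j$ be such that $s_is_j$ has finite order $m$. Then $r\ge2$ and $m\in\{2,3,4,6\}$. Let
\[
\Delta:=(\cdots\cT_i\cT_j\cT_i)-(\cdots\cT_j\cT_i\cT_j),
\]
with $m$ factors in each product. If $m=3$, then $\alpha_i$ and $\alpha_j$ are $W$-conjugate, so $A_i=A_j$ and $B_i=B_j$.

\begin{Lemma}\label{kernel}
The kernel $K$ of $\Delta$ is stable under $\cT_i^{\pm1}$, $\cT_j^{\pm1}$, $z_i^{\pm1}$ and $z_j^{\pm1}$.
\end{Lemma}

\begin{proof}
\emph{Step 1.} Write $\Delta=V\cT_i-\cT_{i'}V$. Here $V$ is the alternating product of $m-1$ factors ending in $\cT_j$, and $i'=i$ for even $m$, while $i'=j$ for $m=3$. The quadratic relations give
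\[
\Delta\cT_i+\cT_{i'}\Delta=V\cT_i^2-\cT_{i'}^2V=A_i\Delta .
\]
So $K$ is stable under $\cT_i$, and therefore under $\cT_i^{-1}=\cT_i-A_i$. By symmetry it is stable under $\cT_j^{\pm1}$.

\emph{Step 2.} We repeat this computation with one more operator. If $m>2$, name the indices so that $\ol\alpha_j(\ol\alpha_i^\vee)=-1$. Then $\ol\alpha_i(\ol\alpha_j^\vee)=-1,-2,-3$ for $m=3,4,6$ respectively. Define $X$, $M$, $N$, $\Theta$ and $\Theta'$ by the table below, in which $N^*$ is the word $N$ read backwards.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|ccccc}
m&X&M&N&\Theta=N\cT_iN^*&\Theta'\\ \hline
2&z_i&\cT_j&1&\cT_i&\Theta\\
3&z_iz_j&1&\cT_j&\cT_j\cT_i\cT_j&\cT_i\cT_j\cT_i\\
4&z_iz_j&\cT_i&\cT_j&\cT_j\cT_i\cT_j&\Theta\\
6&z_i^2z_j&\cT_j&\cT_i\cT_j&\cT_i\cT_j\cT_i\cT_j\cT_i&\Theta
\end{array}
\]
(For $m>2$, $X=z_\theta$ with $\theta$ the highest root of $\Phi_{\{i,j\}}$, and $\Theta$, $\Theta'$ are words for $s_\theta$.) In each row
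\[
\widetilde\Delta:=M\Theta-\Theta'M=\pm\Delta,\qquad MX=XM,\qquad N^*XN=z_i.
\]
The first identity is read off from the table, and the second follows from~\eqref{c0}. The third follows from~\eqref{c1}, which gives $\cT_j(z_iz_j)\cT_j=z_i$ for $m>2$ and $\cT_i(z_i^2z_j)\cT_i=z_iz_j$ for $m=6$.

Multiply~\eqref{c2}, for the index $i$, by $N$ on the left and by $N^*$ on the right. Using $z_i=N^*XN$ we obtain the first of the identities
\begin{equation}\label{theta}
\Theta X\Theta=X^{-1}-B_i\Theta,\qquad\Theta'X\Theta'=X^{-1}-B_i\Theta'.
\end{equation}
The second is the same identity if $m$ is even, and is the first with $i$ and $j$ interchanged if $m=3$. Since $M$ commutes with $X$,
\[
\widetilde\Delta X\Theta+\Theta'X\widetilde\Delta=M(\Theta X\Theta)-(\Theta'X\Theta')M=-B_i\widetilde\Delta .
\]
So $K$ is stable under $X\Theta$.

\emph{Step 3.} By Steps 1 and 2, $K$ is stable under $X=(X\Theta)\Theta^{-1}$, and then under $X^{-1}$ by~\eqref{theta}. Hence it is stable under $z_i=N^*XN$ and its inverse. If $m>2$, it is also stable under $z_j=z_i^{-1}\cT_j^{-1}z_i\cT_j^{-1}$ and its inverse. If $m=2$, we interchange $i$ and $j$.
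\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The cross relations and the quadratic relations are Lemmas~\ref{crosslemma} and~\ref{quadratic}. For the braid relation between $i$ and $j$, take $I=\{i,j\}$. The two products in $\Delta$ correspond to the two reduced expressions of the longest element of $W_I$. By Lemma~\ref{alcove}(1), $\ker\Delta$ contains $x^y$ for all $y\in D_I$. By Lemmas~\ref{kernel} and~\ref{alcove}(2), $\Delta=0$.
\end{proof}

The next statement is~\cite[Theorem~3.3]{St}.

\begin{Corollary}\label{finite}
For $1\le i\le r$, formula~\eqref{defT} with $s_{i,t}(x^y)=x^{s_iy}$ defines an operator $\cT_i$ on all of $\F[E]$. These operators and the $x^\mu$, $\mu\in Q^\vee$, satisfy every relation of Definition~\ref{daha} that does not involve $T_0$. That is, they represent an affine Hecke algebra in its Bernstein presentation.
\end{Corollary}

\begin{proof}
The operators involve neither $q_\varphi$ nor $t$. For $q_\varphi=1$ the identity element of $\bT$ lies in $\bT_\cO$ for every orbit $\cO$. So Theorem~\ref{main} applies to each summand of $\F[E]=\bigoplus_\cO\F[\cO]$.
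\end{proof}

\begin{Remark}
For $\cO=Q^\vee$ we have $\cT_j(1)=k_j$, and~\eqref{cross} then shows that $\cT_j$ is the usual Demazure--Lusztig operator. The polynomial representations of~\cite{Ch,No,Sa} are thus a special case of Theorem~\ref{main}, and were not used in its proof.
\end{Remark}

\section{Quasi-polynomial analogs of the nonsymmetric Macdonald--Koornwinder polynomials}\label{eig}

This section follows the usual route~\cite{Ma,SSV2,St}, which factors $Y^\lambda$ into triangular operators. Formula~\eqref{sum} gives the triangularity directly. We write the base point as a product over affine roots, which makes its equivariance immediate.

For a reduced expression $g=s_{j_1}\cdots s_{j_\ell}$ let $T_g:=T_{j_1}\cdots T_{j_\ell}$. Bernstein's elements~\cite{Lu} are the values of the unique homomorphism $Q^\vee\to\HH^\times$, $\mu\mapsto Y^\mu$, with $Y^\lambda=T_{\tau(\lambda)}$ for dominant $\lambda$.

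For $y\in\cO$ let $\bg_y$ be the shortest element of $W$ sending $c$ to $y$. It is also the smallest such element in the Bruhat order. Write $y'\le y$ if $\bg_{y'}\le_B\bg_y$. We recall that for $b\in\Phi^+$ one has $s_bg<_Bg$ if $g^{-1}b\in\Phi^-$, and $gs_b<_Bg$ if $gb\in\Phi^-$. Since positive roots are nonnegative at $c$, the first of these facts gives
\begin{equation}\label{order}
s_by<y\qquad\text{if }\ b\in\Phi^+\text{ and }b(y)<0.
\end{equation}
The second shows that $\bg_y$ maps the positive roots vanishing at $c$ onto the positive roots vanishing at $y$.

An operator $L$ on $\F[\cO]$ is \emph{triangular with diagonal} $\gamma\colon\cO\to\F^\times$ if $L(x^y)\in\gamma(y)x^y+\bigoplus_{y'<y}\F x^{y'}$ for all $y$. The sets $\{y'\mid y'\le y\}$ are finite, so these operators form a group, and their diagonals multiply.

\begin{Lemma}\label{G}
If $a\in\Phi$ has gradient $\alpha\in\Phi_0^+$, then $G_a:=s_{a,t}\cT_a$ is triangular with diagonal $y\mapsto\varepsilon_a(\alpha(y))$.
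\end{Lemma}

\begin{proof}
Apply $s_{a,t}$ to~\eqref{sum}. The first term becomes $\kappa_a(\xi)x^y$. If $\xi$ is a positive integer, the term $n=\xi$ becomes $-d_a(\xi)x^y$ by~\eqref{wall}. Together these give $\varepsilon_a(\xi)x^y$. Every other term becomes a multiple of $x^{s_by}$, where $b=(\alpha,-n)$ if $\xi<n\le0$, and $b=(-\alpha,n)$ if $0<n<\xi$. In both cases $b\in\Phi^+$ and $b(y)<0$, so~\eqref{order} applies.
\end{proof}

For $b=(\alpha,n)\in\Phi$ define $h_b\in\bT$ by
\[
h_b^\lambda:=\bigl(\kappa_{(\alpha,0)}(n)\,\kappa_{(\alpha,1)}(n)\bigr)^{\alpha(\lambda)/2},
\]
to be read as $k_b^{\alpha(\lambda)}$ when $\alpha(Q^\vee)=\Z$. By~\eqref{periodic}, $h_{gb}=\ol gh_b$ for $g\in W$. Put
\[
\fs_y:=\prod_{b\in\Phi^+,\ b(y)=0}h_b^{-1},\qquad\fs_\cO:=\fs_c.
\]
By the property of $\bg_y$ noted after~\eqref{order}, we have $\fs_y=\ol{\bg_y}\,\fs_\cO$. Hence
\begin{equation}\label{base}
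\fs_yt_y=\bg_y(\fs_\cO t).
\end{equation}
The roots that contribute to $\fs_\cO$ are $(\alpha,0)$ with $\alpha(c)=0$ and $(-\alpha,1)$ with $\alpha(c)=1$, for $\alpha\in\Phi_0^+$. So $\fs_\cO$ is the base point used in~\cite{St}.

\begin{Proposition}\label{Y}
For $\mu\in Q^\vee$, the operator $\pi_t^\cO(Y^\mu)$ is triangular with diagonal $y\mapsto(\bg_y(\fs_\cO t))^{-\mu}$.
\end{Proposition}

\begin{proof}
It suffices to treat a dominant $\mu$. By~\eqref{sum}, \eqref{za} and Lemma~\ref{action}, $g_tG_ag_t^{-1}=G_{ga}$, where $G_a=s_{a,t}\cT_a$ for any $a\in\Phi$. In the notation of (R1) it follows that $\pi_t^\cO(T_g)=g_tG_{b_1}\cdots G_{b_\ell}$. We take $g=\tau(\mu)$, for which $\Pi(g)=\{(\alpha,n)\mid\alpha\in\Phi_0^+,\ 0\le n<\alpha(\mu)\}$. By Lemma~\ref{G}, $\pi_t^\cO(Y^\mu)$ is triangular with diagonal
\[
y\mapsto t_y^{-\mu}\prod_{\alpha\in\Phi_0^+}\ \prod_{0\le n<\alpha(\mu)}\varepsilon_{(\alpha,n)}(\alpha(y)).
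\]
The inner product is $1$ if $\alpha(y)\notin\Z$. Otherwise exactly one positive root $b$ with gradient $\pm\alpha$ vanishes at $y$. It is $(\alpha,-\alpha(y))$ if $\alpha(y)\le0$, and $(-\alpha,\alpha(y))$ if $\alpha(y)>0$. The function $\kappa_{(\pm\alpha,n)}$ depends neither on the sign nor on more than the parity of $n$, so in both cases the inner product equals $h_b^\mu$. The diagonal is therefore $(\fs_yt_y)^{-\mu}$, and we conclude by~\eqref{base}.
\end{proof}

The following is~\cite[Theorem~4.9]{St}.

\begin{Theorem}\label{eigen}
Suppose that the points $\bg_y(\fs_\cO t)$, $y\in\cO$, are pairwise distinct. Then for each $y\in\cO$ the operators $\pi_t^\cO(Y^\mu)$ have exactly one joint eigenfunction $E_y^\cO\in x^y+\bigoplus_{y'<y}\F x^{y'}$, and
\[
\pi_t^\cO(Y^\mu)E_y^\cO=\bigl(\bg_y(\fs_\cO t)\bigr)^{-\mu}E_y^\cO\qquad\text{for all }\mu\in Q^\vee.
\]
\end{Theorem}

\begin{proof}
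By Proposition~\ref{Y}, the commuting operators $\pi_t^\cO(Y^\mu)$ act triangularly on the finite-dimensional space $\bigoplus_{y'\le y}\F x^{y'}$, with pairwise distinct diagonal characters. So this space is a direct sum of joint eigenlines, one for each $y'\le y$. The lines with $y'<y$ span $\bigoplus_{y'<y}\F x^{y'}$, and $E_y^\cO$ is the normalised generator of the remaining line.
\end{proof}

\end{document}
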